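\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,natbib,enumerate,titlesec,hyperref}

\titleformat*{\section}{\large\bfseries}
\titleformat*{\subsection}{\large\bfseries}
\titleformat*{\paragraph}{\bfseries}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}

\title{The Size of the Verification Bottleneck}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper determines how much verified knowledge must be lost when generative AI makes research nearly free to produce and reviewer time is allocated without money. In the model of \citet{Achim2026}, I give each researcher many projects, drawn from a distribution that only she knows, and let the editor use any mechanism. With one project each, the loss can be almost total. In the limit of many projects, the editor can always secure eight ninths of the full-information level, and no larger share can be guaranteed. Twice the reviewer time always restores the full-information level, and no smaller multiple does. Both statements are points on an exact trade-off curve. They are attained by a track-record rule that requires no knowledge of researchers or of the review technology. When reviewer supply adjusts, the worst-case loss is about 15 percent under quadratic reviewing costs and never exceeds one half.
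\end{abstract}

\section{Introduction}

A research claim becomes knowledge once somebody has checked it. Generative AI is making claims cheap, while the expert time needed to check them remains scarce. Scientific institutions have begun to ration access to that time. During 2026, arXiv and several journals introduced submission quotas or fees \citep{Lawford2026}.

\citet{Achim2026} shows that the difficulty goes beyond congestion. Costly production helps an editor tell strong work from weak work. As the cost disappears, so does this information, and verified knowledge can fall even though the editor responds optimally. Volunteer reviewers then withdraw, which deepens the fall. He calls this the verification bottleneck. His theorem gives the direction of the effect for an editor who offers a deterministic menu to the authors of single papers, and his remedies rely on payments or on outside improvements in information and technology. Two questions remain. How much knowledge must be lost under the best institution that uses no money? And what does that institution look like?

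To answer them, I use a resource that editors already have: researchers submit repeatedly, and review produces outcomes. Each researcher has $n$ projects. She privately knows the quality of each, and also the distribution from which these qualities are drawn. The editor may commit to any randomized, history-dependent procedure. If the distributions were public, quotas in the style of \citet{JacksonSonnenschein2007} would become efficient as $n$ grows. Here they are private, so the editor must also discover who deserves a large quota.

First, I solve the editor's problem in the limit of long careers and vanishing production costs (Theorem~\ref{thm:limit}). Only one kind of incentive constraint survives. A researcher who can reproduce another researcher's entire statistical record must receive at least as much verified value. When quality is the probability that a project is sound, differences in average ability cause no loss, because records reveal them. What remains hidden is self-knowledge. A researcher who knows which of her projects are good can always act as if she did not.

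My main result measures the cost of this constraint (Theorem~\ref{thm:size}). Give the editor $b$ times the reviewer capacity of a fully informed editor. The share of full-information knowledge that she can guarantee, over all populations and review technologies, is exactly
\begin{equation}\label{eq:alpha}
\alpha(b)=
\begin{cases}
b, & 0<b\le \tfrac12,\\[2pt]
\dfrac{(1+b)^3}{9(1-b+b^2)}, & \tfrac12\le b\le 2,\\[8pt]
1, & b\ge 2.
\end{cases}
\end{equation}
In particular, $\alpha(1)=8/9$. The bottleneck therefore survives every mechanism. There are economies satisfying Achim's assumptions in which cheaper production lowers the best attainable knowledge by almost one ninth, however long careers are. But with long careers it never costs more than that. With single papers, by contrast, no multiple of reviewer capacity guarantees any positive share (Proposition~\ref{prop:single}).

The guarantee can be achieved without knowing the environment (Theorem~\ref{thm:mechanism}). After a probation period, the editor converts each researcher's verified output and reviewer time into an allowance. She then reviews whatever the researcher submits until the allowance is used up. The allowance is counted mainly in verified results, with a small charge for time. A single accounting price is adjusted until demand for review fits capacity, and the guarantee holds for all optimal and nearly optimal responses by researchers.

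Finally, I let reviewers choose their participation (Theorem~\ref{thm:equilibrium}). Equilibrium capacity and knowledge are at least half their full-information levels for every reviewing cost function. Under quadratic costs the sharp figures are about 92 and 85 percent. When drafting costs depend only on scope, the eight-ninths guarantee also holds for knowledge net of production costs, at every state of technology (Proposition~\ref{prop:surplus}).

The guarantees are asymptotic. For finite careers I prove an error bound of order $n^{-1/4}$ plus the square root of the largest drafting cost, and I do not claim that this rate is optimal. The matching impossibility result in Theorem~\ref{thm:size} holds for every $n$.

\paragraph{Related literature.}
The primitives, the objective and the model of reviewer supply come from \citet{Achim2026}, and Proposition~\ref{prop:single} applies the logic of his equalization theorem to lotteries. Other work studies particular instruments. \citet{Cotton2013} and \citet{Fourie2026} analyze fees, \citet{Lawford2026} compares fees with a common quota, and \citet{Su2021} elicits authors' rankings of their own papers. \citet{BichlerGopal2026} examine how cheap presentation changes what journals certify. I optimize over all mechanisms without payments.

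Linking decisions yields approximate efficiency when type distributions are known \citep{JacksonSonnenschein2007,BalseiroGurkanSun2019,BlanchardJaillet2024}. When they are private, artificial currencies protect each agent's fair share \citep{GorokhBanerjeeIyer2021,Csoka2026}, which is a different benchmark from total output. Closest to my question, \citet{DaiBlanchardJaillet2025} obtain approximate efficiency without a prior by auditing allocations. Their agents know one another's distributions and help to correct the planner's estimates. Here nobody else knows a researcher's distribution, and efficiency is unattainable. To my knowledge, the curve~\eqref{eq:alpha} and the rule that attains it are new.

Several ingredients are familiar. The probation period is a review phase in the sense of \citet{Radner1981}. The principle that only statistically undetectable deviations matter appears in \citet{Rahman2012} and \citet{RenaultSolanVieille2013}. The resulting order on researchers is a form of the garbling order of \citet{Blackwell1953}, and it turns the limit into a problem with partial verification \citep{GreenLaffont1986}. Awarding a fraction that depends on a cost-to-value ratio, scaled to clear a budget, recalls the procurement mechanism of \citet{AnariGoelNikzad2014}, which uses payments. Measuring a friction by the extra resources that offset it follows \citet{BulowKlemperer1996} and \citet{RoughgardenTardos2002}.

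\section{Model}\label{sec:model}

I add two features to the model of \citet{Achim2026}: researchers have several projects, and the editor observes the outcomes of past reviews. Reviewer capacity is fixed until Section~\ref{sec:supply}.

\subsection{Environment}

\paragraph{Researchers and projects.}
Project quality $\theta$ lies in a finite set $\Theta$. There is a continuum of researchers of total mass one, divided into finitely many \emph{classes} $\omega$ with masses $f_\omega>0$. A researcher of class $\omega$ has $n$ projects, whose qualities $\theta_1,\dots,\theta_n$ are independent draws from a distribution $g_\omega$. Her class and her qualities are private. She knows her class at the outset. She may learn the qualities all at once, or each just before the project is taken up. The results hold under either timing.

\paragraph{Verified value and verification load.}
A project receives an \emph{assignment} $z=(x,r)$ from a set $Z\subset\R_+^2$, where $x$ is scope and $r$ is review depth. Review produces a public outcome. Conditional on all qualities and all earlier events, this outcome has law $P(\cdot\mid z,\theta)$. It determines the realized verified value $Y$ and the realized reviewer time $W$, whose means are $v(z,\theta)$ and $\ell(z,\theta)$. The researcher bears a drafting cost $c(x,\theta;\tau)$, where $\tau$ is the state of production technology.

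\begin{assumption}[Bounded primitives]\label{ass}
The set $Z$ is compact, $v$ and $\ell$ are continuous in $z$, $v$ is not identically zero on the qualities that occur, and $Y,W\in[0,1]$. The null assignment $(0,0)$ belongs to $Z$ and produces no information, value, load or cost. Drafting costs lie in $[0,\bar c(\tau)]$, where $\bar c(\tau)\to0$ as $\tau\to\infty$.
\end{assumption}

An \emph{environment} is any specification satisfying Assumption~\ref{ass}. No monotonicity, separability or single crossing is imposed. Achim derives a bound on optimal assignments. With several projects it has to be assumed, since the editor could otherwise demand an enormous manuscript, leave it unread, and so recreate a fee.

\paragraph{Mechanisms.}
The editor commits to a protocol for dealing with a researcher. The protocol may exchange messages, randomize, and condition on the whole public history. It takes up each project at most once, in any order, and proposes an assignment. The researcher may refuse, in which case the project receives the null assignment. There are no transfers, and her payoff is
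\[
\frac1n\,\E\sum_{j=1}^n\bigl[Y_j-c(x_j,\theta_j;\tau)\bigr].
\]
Achim's menus are the deterministic mechanisms for $n=1$.\footnote{Researchers are independent and negligible, so conditioning on the behavior of others amounts to a lottery, which is allowed.}

\paragraph{Aggregate outcomes.}
Let $s_\omega$ and $t_\omega$ be the expected verified value and load per project of class $\omega$. Verified knowledge is $V=\sum_\omega f_\omega s_\omega$ and total load is $L=\sum_\omega f_\omega t_\omega$. Let $V_n^*(T,\tau)$ be the supremum of $V$ over mechanisms and optimal strategies with $L\le T$. Capacity $T$ is thus an average over the career, as in a steady state with overlapping cohorts. The editor can announce a random choice between two mechanisms, so $V_n^*$ is concave in $T$.

A \emph{plan} maps each quality to a lottery over assignments. The pairs of value and load that plans generate for class $\omega$ form the set
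\[
F_\omega=\sum_{\theta}g_\omega(\theta)\,
\operatorname{conv}\bigl\{(v(z,\theta),\ell(z,\theta)):z\in Z\bigr\}.
\]
This set is compact and convex and contains the origin. Each of its points is generated by a plan that uses finitely many assignments. The full-information benchmark is
\begin{equation}\label{eq:FB}
V^{FB}(T)=\max\Bigl\{\sum_\omega f_\omega s_\omega:\ (s_\omega,t_\omega)\in F_\omega,\ \sum_\omega f_\omega t_\omega\le T\Bigr\}.
\end{equation}
It allows lotteries and ignores participation, so it is at least as demanding as Achim's benchmarks on the same set $Z$.

\subsection{Microfoundation: sound and unsound projects}\label{sec:sound}

In the leading case, $\theta\in[0,1]$ is the researcher's probability that her project is sound, and the evidence found in review depends only on the assignment and on soundness:
\begin{equation}\label{eq:affine}
P(\cdot\mid z,\theta)=\theta P_1(\cdot\mid z)+(1-\theta)P_0(\cdot\mid z),
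\end{equation}
with $P_1\neq P_0$ for some $z$. Achim's exponential verification technology has this form after qualities are relabelled. Review can reveal whether a project was sound, but it does not reveal how confident its author was.

\section{Careers and the Limits of Screening}\label{sec:screening}

A long record exposes any misrepresentation that changes the statistics of review. Say that class $\omega$ \emph{can imitate} class $\omega'$, written $\omega\succeq\omega'$, if there is a distribution $\pi$ on $\Theta\times\Theta$ with first marginal $g_\omega$ such that
\begin{equation}\label{eq:imitate}
\sum_\theta \pi(\theta,\theta')\,P(\cdot\mid z,\theta)=g_{\omega'}(\theta')\,P(\cdot\mid z,\theta')
\qquad\text{for all }\theta'\in\Theta,\ z\in Z.
\end{equation}
The imitator attaches a random label $\theta'$ to each project. The labels have the frequencies of class $\omega'$, and projects labelled $\theta'$ perform under every assignment like projects of quality $\theta'$.

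When drafting is free, imitation gives her the payoff of class $\omega'$ in any mechanism. This suggests adding one family of constraints to~\eqref{eq:FB}:
\begin{equation}\label{eq:limit}
\begin{aligned}
V^\infty(T)=\max\quad&\sum_\omega f_\omega s_\omega\\
\text{subject to}\quad&(s_\omega,t_\omega)\in F_\omega,\qquad \sum_\omega f_\omega t_\omega\le T,\\
&s_\omega\ge s_{\omega'}\quad\text{whenever }\omega\succeq\omega'.
\end{aligned}
\end{equation}
No other constraint is needed.

\begin{theorem}[Optimal peer review under cheap production]\label{thm:limit}
In every environment and for every $T>0$,
\[
V_n^*(T,\tau)\longrightarrow V^\infty(T)
\]
as $n\to\infty$ and $\tau\to\infty$, at any relative rates.
\end{theorem}

All proofs are in Appendix~\ref{sec:proofs}. To attain the limit, the editor asks for the researcher's class, tests the answer on a vanishing share of her projects, and then lets her establish the amount of value prescribed for that class.

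Under~\eqref{eq:affine}, condition~\eqref{eq:imitate} says that the labels have law $g_{\omega'}$ and that $\E_\pi[\theta\mid\theta']=\theta'$. Hence $\omega\succeq\omega'$ exactly when $g_\omega$ is a mean-preserving spread of $g_{\omega'}$. The two classes are equally able, but the first is better informed about its own work. If all classes have different means, then $V^\infty=V^{FB}$ and long careers remove the bottleneck. A loss arises when efficiency would give the better informed researcher \emph{less} value. This can happen because the editor would like to review only her best projects, while she gains from having the others reviewed too.

\section{The Size of the Bottleneck}\label{sec:size}

\subsection{An example}\label{sec:example}

Suppose a review takes one unit of time and settles whether a project is sound. Half of the researchers are \emph{uninformed}: each of their projects is sound with a small probability $\rho$. The others have the same average quality but are \emph{informed}: they know that half of their expected value lies in a few excellent projects. Measure value in units of $\rho$ and neglect the time spent on those few projects. Value $s\le1$ then takes time $s$ for an uninformed researcher and time $(2s-1)_+$ for an informed one.

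With capacity $T=1/2$, a fully informed editor reviews the excellent projects and all projects of the uninformed. The two classes obtain $1/2$ and $1$, so $V^{FB}=3/4$. A moderate drafting cost sustains this outcome, since it makes the informed researchers' weak projects not worth writing up. Once drafting is free, the informed can ignore what they know, and they must obtain as much as the uninformed. The best common value solves $\frac12s+\frac12(2s-1)=\frac12$. Knowledge falls to $2/3$, which is eight ninths of $3/4$.

\subsection{The exact bound}

The example turns out to be the worst case among all environments.

\begin{theorem}[Size of the verification bottleneck]\label{thm:size}
Let $b>0$, and let $\alpha(b)$ be given by~\eqref{eq:alpha}.
\begin{enumerate}[(i)]
\item In every environment and for every $T>0$,
\[
V^\infty(bT)\ge\alpha(b)\,V^{FB}(T).
\]
In particular, $V^\infty(T)\ge\frac89V^{FB}(T)$ and $V^\infty(2T)\ge V^{FB}(T)$.
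\item For every $\varepsilon>0$ there are an environment, a capacity $T>0$ and technologies $\tau_1<\tau_2$ such that, for every $n\ge1$ and every $\tau\ge\tau_2$,
\[
V_n^*(T,\tau_1)\ge(1-\varepsilon)V^{FB}(T),
\qquad
V_n^*(bT,\tau)\le\bigl(\alpha(b)+\varepsilon\bigr)V^{FB}(T).
\]
The environment has two classes and three qualities, and its functions $v,\ell,c$ satisfy Assumptions 1--5 of \citet{Achim2026}.
\end{enumerate}
\end{theorem}

At $b=1$, part (ii) shows that technological progress can reduce verified knowledge even when the editor may use every mechanism. Part (i) limits the reduction to one ninth when careers are long. Extra capacity closes the gap quickly: a quarter more reviewer time guarantees $27/28$ of the benchmark, and a half more guarantees $125/126$.\footnote{The two classes in part (ii) have equal means because the model does not let researchers spoil their projects. If they could secretly substitute worthless ones, an informed class with a higher mean could dilute its work and imitate as before.}

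Careers are essential for the guarantee.

\begin{proposition}[Single papers]\label{prop:single}
For all $b,\varepsilon>0$ there are an environment of the same kind and a capacity $T>0$ such that $V_1^*(bT,\tau)\le\varepsilon V^{FB}(T)$ for all sufficiently large $\tau$.
\end{proposition}

\subsection{A track-record mechanism}\label{sec:mechanism}

The mechanism behind Theorem~\ref{thm:limit} depends on the details of the environment. The guarantee can be obtained without them. Fix $b\in(\frac12,2]$ and write $\alpha=\alpha(b)$. With $D=9(1-b+b^2)$, direct expansion gives
\begin{equation}\label{eq:cubes}
\alpha=\frac{(1+b)^3}{D},\qquad 1-\alpha=\frac{(2-b)^3}{D},\qquad b-\alpha=\frac{(2b-1)^3}{D}.
\end{equation}
Thus $\alpha\le1$ and $\alpha<b$. Define the \emph{score} of a record with value $\sigma\in\R$ and time cost $t\ge0$ by
\begin{equation}\label{eq:score}
A(\sigma,t)=
\begin{cases}
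\sigma\,\dfrac{\alpha\sigma-bt}{\sigma-t}, & \alpha\sigma>bt,\\[6pt]
0,&\text{otherwise.}
\end{cases}
\end{equation}
Given an accounting price $\gamma\ge0$ and a tolerance $\eta>0$, let $m=\lceil\eta n\rceil$ and $N=n-m$. The \emph{track-record mechanism} has two stages.
\begin{enumerate}[1.]
\item \emph{Probation.} The researcher chooses the assignments of her first $m$ projects. If their average realized value and time are $\hat\sigma$ and $\hat t$, her allowance is
\[
B=\bigl(A(\hat\sigma,\gamma\hat t)-\eta\bigr)_+.
\]
\item \emph{Spending.} She chooses the assignments of her remaining projects in turn, and project $j$ is charged $Y_j+\eta W_j$. Review ends for good as soon as the accumulated charges are at least $NB$.
\end{enumerate}
Nobody pays $\gamma$. To set it, the editor takes the first price in $0,\eta,2\eta,\dots$ at which total load is at most capacity. If that price is positive, she randomizes publicly, researcher by researcher, between it and its predecessor so that load equals capacity. Call this the \emph{clearing price}. Finding it requires only the aggregate demand for review.

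Call a strategy \emph{$\delta$-optimal} if no other strategy raises the researcher's payoff by more than $\delta$. For $\delta>0$ such strategies exist, and they include all best responses.

\begin{theorem}[A guarantee without priors]\label{thm:mechanism}
Fix $b\in(\frac12,2]$ and $T>0$. There is a constant $K$, depending only on $b$ and $T$, such that the following holds in every environment. Let
\[
\max\bigl\{n^{-1/4},\ \bar c(\tau)^{1/2}\bigr\}\le\eta\le 1/K,
\]
and let each class use any $\eta^2$-optimal strategy at each price. Then the track-record mechanism has a clearing price for capacity $bT$, and at that price
\[
L\le bT,\qquad V\ge\alpha(b)\,V^{FB}(T)-K\eta .
\]
\end{theorem}

The score is the amount of value which, produced at the record's own ratio of cost to value, leaves the editor a net return of $\alpha\sigma-bt$. In probation the researcher seeks the highest score that her projects permit. A class that can imitate another has a weakly higher maximum, so the constraints in~\eqref{eq:limit} hold automatically. In the second stage, the small charge for time leads her to fill the allowance with the least reviewer time.

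The danger is a researcher with a few excellent projects and many poor ones. She can earn a large allowance by mixing them, and she will fill part of it with poor work. The time saved on her excellent projects always covers this loss. The reason is H\"older's inequality together with the identity
\begin{equation}\label{eq:cuberoot}
\alpha^{1/3}=(1-\alpha)^{1/3}+(b-\alpha)^{1/3},
\end{equation}
which follows from~\eqref{eq:cubes}.

The mechanism looks only at $Y$ and $W$. Theorem~\ref{thm:mechanism} therefore holds, with the same proof, if $Z$ is any compact metric space whose elements include choices that the editor cannot see.

\section{Reviewer Supply and the Equilibrium Loss}\label{sec:supply}

Reviewers behave as in \citet{Achim2026}. They place weight $\phi>0$ on the knowledge established per unit of their time. Their marginal cost $C'$ is continuous, strictly increasing and unbounded, with $C'(0)=0$. Given a frontier $V(\cdot)$, an equilibrium capacity is a number $T>0$ with
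\begin{equation}\label{eq:equilibrium}
C'(T)=\phi\,\frac{V(T)}{T}.
\end{equation}
For a positive, bounded and concave frontier this equation has exactly one solution. Write $(\overline T^{FB},\overline V^{FB})$ and $(\overline T^{\infty},\overline V^{\infty})$ for equilibrium capacity and knowledge under $V^{FB}$ and $V^\infty$.

A loss at fixed capacity drives reviewers away, and their departure causes a further loss. If supply is very elastic, the eight-ninths bound alone would allow this process to destroy almost all knowledge. The rest of the curve~\eqref{eq:alpha} rules that out.

\begin{theorem}[Equilibrium size of the bottleneck]\label{thm:equilibrium}
In every environment, the equilibrium under $V_n^*(\cdot,\tau)$ is unique for large $n$ and $\tau$, and it converges to $(\overline T^{\infty},\overline V^{\infty})$ as $n,\tau\to\infty$.
\begin{enumerate}[(i)]
\item For every reviewing cost function, $\overline T^{\infty}\ge\frac12\overline T^{FB}$ and $\overline V^{\infty}\ge\frac12\overline V^{FB}$.
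\item Suppose $C'(T)=T^\kappa$ with $\kappa>0$, and let $b_\kappa\in(\frac12,1)$ be the unique positive solution of $\alpha(b)=b^{1+\kappa}$. Then
\[
\overline T^{\infty}\ge b_\kappa\,\overline T^{FB},\qquad
\overline V^{\infty}\ge b_\kappa^{1+\kappa}\,\overline V^{FB}.
\]
\end{enumerate}
None of these constants can be increased.
\end{theorem}

With quadratic costs, $b_1\approx0.922$ and $b_1^2\approx0.850$. The floor of one half comes from $\alpha(\frac12)=\frac12$. By the time half of the reviewer time has been withdrawn, the editor can make the remainder as productive, hour for hour, as it would be under full information. Withdrawal must stop before that point.

\section{Welfare and Institutional Responses}\label{sec:welfare}

\subsection{Knowledge net of production costs}

Theorem~\ref{thm:mechanism} needs drafting costs to be small because the editor does not observe them. Suppose instead that they are a known function of scope alone, as in Achim's microfoundation. The editor can then score each project by its net value $Y_j-c(x_j;\tau)$. Let $S^{FB}(T,\tau)$ be the value of~\eqref{eq:FB} with $v-c$ in place of $v$.

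\begin{proposition}[Net value at every technology]\label{prop:surplus}
Let $b$, $T$ and $K$ be as in Theorem~\ref{thm:mechanism}, and let $n\ge K^4$. Fix any $\tau$ at which the drafting cost is a continuous function $c(x;\tau)\in[0,1]$ of scope alone. Run the track-record mechanism on net values, with $\eta=n^{-1/4}$. Under any $\eta^2$-optimal strategies, the clearing price gives load at most $bT$ and knowledge net of drafting costs at least
\[
\alpha(b)\,S^{FB}(T,\tau)-Kn^{-1/4}.
\]
\end{proposition}

This floor weakly rises whenever drafting becomes cheaper. At $b=1$ the two institutions have the same reviewer capacity, and hence the same reviewing cost.

\subsection{Quotas, fees and information}

An equal quota of reviewer time has no comparable guarantee. Suppose reviews take one unit of time, a share $\varepsilon$ of researchers own all the valuable projects, these are equally good, and $T=\varepsilon$. Equal quotas then deliver a share $\varepsilon$ of the benchmark. The unit of account also matters. In Section~\ref{sec:example}, giving both classes equal time yields $5/8$, whereas giving them equal verified value yields $2/3$.

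Fees, markets for reviewer time, and signals of what researchers privately know cannot raise knowledge above $V^{FB}$. Once track records are used optimally, Theorem~\ref{thm:size} therefore limits what these instruments can add in the limit. At fixed capacity they raise knowledge by at most one eighth, and they are never worth more than a doubling of reviewer time. For one-time authors, Proposition~\ref{prop:single} shows that no such bound on the value of information is available.

\section{Conclusion}

Cheap production removes the information that costly scope used to convey. A record of verified work replaces most of it. With long careers, the part that cannot be replaced costs at most one ninth of verified knowledge at fixed capacity, and at most one half after reviewers respond. Both bounds are sharp.

The conclusion relies on persistent identities, editorial commitment, and researchers who value what review establishes. It also relies on long records, which may make a laboratory a more suitable unit than an individual. Finding the best guarantee for short records, and allowing researchers to acquire new identities, remain open problems.

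\newpage
\appendix
\section{Proofs}\label{sec:proofs}

I first prove three lemmas and then the results in the order of the text. Throughout, $\bar c=\bar c(\tau)$.

\subsection{Three supporting lemmas}

The first lemma collects the restrictions that apply to every mechanism.

\begin{lemma}[Feasibility and imitation]\label{lem:imitate}
In any mechanism, every strategy of class $\omega$ yields $(s_\omega,t_\omega)\in F_\omega$. If $\omega\succeq\omega'$, then $F_{\omega'}\subseteq F_\omega$, and optimal strategies satisfy $s_\omega\ge s_{\omega'}-\bar c$.
\end{lemma}

\begin{proof}
Treat a project that is never taken up as having the null assignment. The quality $\theta_j$ has law $g_\omega$, and the conditional law of $z_j$ given $\theta_j$ is a plan that generates $(\E Y_j,\E W_j)$. Averaging over $j$ gives the first claim.

Now let $\pi$ satisfy~\eqref{eq:imitate}. A researcher of class $\omega$ can draw independent labels $\theta_j'\sim\pi(\cdot\mid\theta_j)$ and follow the strategy of class $\omega'$, using the labels in place of the qualities. Taking total masses in~\eqref{eq:imitate} shows that the labels are independent draws from $g_{\omega'}$. Given the labels, the true qualities are independent, and $\theta_j$ does not affect play before project $j$ is reviewed. At that moment its law, given the labels and the history, is therefore $\pi(\cdot\mid\theta_j')$. By~\eqref{eq:imitate}, the outcome has law $P(\cdot\mid z_j,\theta_j')$.

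By induction, the public history has the same law as for class $\omega'$. The imitator obtains value $s_{\omega'}$ and pays at most $\bar c$, while her optimal payoff is at most $s_\omega$. Applying the same labelling to a plan gives $F_{\omega'}\subseteq F_\omega$.
\end{proof}

The mechanisms in Theorems~\ref{thm:limit} and~\ref{thm:mechanism} share the spending stage of Section~\ref{sec:mechanism}. The next lemma shows that this stage delivers the allowance at nearly the least load. It permits negative values, which Proposition~\ref{prop:surplus} requires.

\begin{lemma}[Spending an allowance]\label{lem:spend}
Let $Y\in[-1,1]$, $W\in[0,1]$ and $\max\{n^{-1/4},\bar c^{1/2}\}\le\eta\le\frac14$. Consider a mechanism that uses the first $m=\lceil\eta n\rceil$ projects to determine $B\in[0,1]$ and then runs the spending stage. Fix a class $\omega$ and a point $(s^\circ,t^\circ)\in F_\omega$, with $s^\circ\ge0$, generated by a plan that is available in that stage. Suppose that $\E(B-s^\circ)_+\le\varepsilon_+$ under every strategy and that $\E(s^\circ-B)_+\le\varepsilon_-$ under some strategy. Then every $\eta^2$-optimal strategy yields
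\[
s_\omega\ge s^\circ-6\eta-\varepsilon_-,\qquad
t_\omega\le t^\circ+8\eta+\varepsilon_+/\eta .
\]
\end{lemma}

\begin{proof}
The researcher can always fall back on the given plan. This bounds her value from below, and the allowance then leaves little room for wasted time. The restrictions on $\eta$ imply
\[
m/n\le2\eta,\qquad N\ge n/2,\qquad N^{-1/2}\le2\eta^2,\qquad 2/N\le\eta^2 .
\]
Let $\bar Y$ and $\bar W$ be total second-stage value and time, divided by $N$. The last charge is at most $2$, so under every strategy
\begin{equation}\label{eq:budget}
\bar Y+\eta\bar W\le B+\eta^2 .
\end{equation}

\emph{Step 1: Evaluate the fallback.}
After any first-stage behavior, suppose she follows the plan until review ends. Let $Y^\circ$ and $W^\circ$ be the averages that would result if it never ended. They are averages of $N$ independent terms with means $s^\circ$ and $t^\circ$. If the charges never reach $NB$, then $\bar Y=Y^\circ$. Otherwise $\bar Y\ge B-\eta\bar W\ge B-\eta W^\circ$. In both cases
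\[
\bar Y\ge\min\{B,s^\circ\}-|Y^\circ-s^\circ|-\eta W^\circ .
\]
Since $\E|Y^\circ-s^\circ|\le N^{-1/2}$, the fallback gives
\begin{equation}\label{eq:fallback}
\E\bar Y\ge\E\min\{B,s^\circ\}-\eta t^\circ-2\eta^2 .
\end{equation}
This argument does not require $B$ to be independent of later qualities.

\emph{Step 2: Bound value.}
She can use the first-stage behavior that attains $\varepsilon_-$ and then the fallback. By~\eqref{eq:fallback}, this pays at least
\[
-\frac mn+\frac Nn\bigl(s^\circ-\varepsilon_--\eta-2\eta^2\bigr)-\bar c
\ \ge\ s^\circ-\varepsilon_--5\eta-3\eta^2 .
\]
An $\eta^2$-optimal strategy pays at most $\eta^2$ less, and $s_\omega$ is at least her payoff. Since $4\eta^2\le\eta$, the first bound follows.

\emph{Step 3: Bound load.}
Compare an $\eta^2$-optimal strategy with the strategy that agrees with it in the first stage and then uses the fallback. The two have the same first-stage payoff and the same law of $B$. By~\eqref{eq:fallback}, the former satisfies
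\[
\E\bar Y\ge\E\min\{B,s^\circ\}-\eta t^\circ-2\eta^2-\bar c-\frac nN\eta^2
\ge\E\min\{B,s^\circ\}-\eta t^\circ-5\eta^2 .
\]
Subtracting this from the expectation of~\eqref{eq:budget} gives $\eta\,\E\bar W\le\varepsilon_++\eta t^\circ+6\eta^2$. Finally, $t_\omega\le m/n+\E\bar W$.
\end{proof}

The third lemma is the source of the curve~\eqref{eq:alpha}.

\begin{lemma}[Score inequality]\label{lem:score}
Fix $b\in(\frac12,2]$, and let $\alpha=\alpha(b)$ and $M=b^2/(b-\alpha)$. The score $A$ is $M$-Lipschitz in each argument and satisfies $0\le A(\sigma,t)\le\alpha\sigma_+$. Let $F\subset\R\times\R_+$ be compact and convex with $0\in F$, and set
\[
s^\circ=\max_FA,\qquad t^\circ=\min\{t:(s^\circ,t)\in F\}.
\]
\begin{enumerate}[(i)]
\item $s^\circ-t^\circ\ge\alpha\sigma-bt$ for every $(\sigma,t)\in F$.
\item There are $\mu_1,\mu_2\in[0,M]$ such that $A(\sigma,t)\le(\mu_1\sigma-\mu_2t)_+$ on $\R\times\R_+$ and $\mu_1\sigma-\mu_2t\le s^\circ$ on $F$.
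\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) compares two points of $F$: one maximizes the score and the other maximizes $\alpha\sigma-bt$. Convexity reduces the comparison to a scalar inequality, which is an instance of H\"older's.

\emph{Step 1: Establish regularity and part (ii).}
On the convex cone $\Gamma=\{(\sigma,t):t\ge0,\ \alpha\sigma>bt\}$ we have $\sigma>t$, $\sigma/(\sigma-t)\le b/(b-\alpha)$ and $t/(\sigma-t)\le\alpha/(b-\alpha)$. On this cone,
\[
A=\alpha\sigma-(b-\alpha)\Bigl(t+\frac{t^2}{\sigma-t}\Bigr),\qquad
A_\sigma=\alpha+\frac{(b-\alpha)t^2}{(\sigma-t)^2},\qquad
-A_t=\frac{(b-\alpha)\sigma^2}{(\sigma-t)^2}.
\]
Thus $A$ is concave and homogeneous of degree one on $\Gamma$, it satisfies $0<A\le\alpha\sigma$ there, and $A_\sigma,-A_t\in[0,M]$. It tends to zero as $\alpha\sigma-bt\downarrow0$ and vanishes off $\Gamma$, which gives the Lipschitz bound. Scaling a maximizer toward the origin shows that $F$ contains a point with first coordinate $s^\circ$, so $t^\circ$ is well defined.

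If $s^\circ=0$, then $F$ does not meet $\Gamma$, and $(\mu_1,\mu_2)=\frac b{b-\alpha}(\alpha,b)$ satisfies (ii). If $s^\circ>0$, let $(\mu_1,-\mu_2)$ be the gradient of $A$ at a maximizer. Concavity and homogeneity give $A\le\mu_1\sigma-\mu_2t$ on $\Gamma$, with equality at the maximizer. The first-order condition on the convex set $F$ then gives $\mu_1\sigma-\mu_2t\le s^\circ$ on $F$.

\emph{Step 2: Prove part (i) when the score is small.}
Let $(u,t_0)$ maximize $\alpha\sigma-bt$ on $F$. If the maximum is zero, then $s^\circ=t^\circ=0$ and (i) holds. Otherwise $(u,t_0)\in\Gamma$. If $s^\circ\le u$, then $(s^\circ/u)(u,t_0)\in F$, and so
\[
s^\circ-t^\circ\ge s^\circ\Bigl(1-\frac{t_0}u\Bigr)\ge A(u,t_0)\Bigl(1-\frac{t_0}u\Bigr)=\alpha u-bt_0 .
\]

\emph{Step 3: Reduce the remaining case to $t_0=0$.}
Suppose $s^\circ>u$. By homogeneity, rescale $F$ so that a maximizer of $A$ is $(1,\beta)$. Then
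\[
0\le\beta<1,\qquad 0<u<s^\circ=\frac{\alpha-b\beta}{1-\beta}\le1 .
\]
Since $(u,\beta u)\in F$, the choice of $(u,t_0)$ implies $0\le t_0\le\beta u$. Put $w=(s^\circ-u)/(1-u)$. The point $(1-w)(u,t_0)+w(1,\beta)$ lies in $F$ and has first coordinate $s^\circ$. It therefore suffices to show that
\[
\Phi(t_0):=s^\circ-(1-w)t_0-w\beta-\alpha u+bt_0\ \ge\ 0 .
\]
With the other quantities held fixed, $\Phi$ is affine in $t_0$, and $\Phi(\beta u)=(1-u)(\alpha-b\beta)>0$. Only $\Phi(0)\ge0$ remains to be shown.

\emph{Step 4: Apply H\"older's inequality.}
Let $k=\beta/(1-u)$, so that $\Phi(0)=(k-\alpha)u-(k-1)s^\circ$. If $k\le1$, this equals $(1-k)(s^\circ-u)+(1-\alpha)u\ge0$. If $k>1$, substitute $u=(k-\beta)/k$ and the formula for $s^\circ$. Using $k-\alpha=k(1-\alpha)+\alpha(k-1)$ and $\alpha-b\beta=\alpha(1-\beta)-(b-\alpha)\beta$, we obtain
\begin{align*}
k(1-\beta)\Phi(0)
&=(k-\alpha)(k-\beta)(1-\beta)-k(k-1)(\alpha-b\beta)\\
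&=(1-\alpha)k(k-\beta)(1-\beta)+(b-\alpha)\beta k(k-1)-\alpha\beta(k-1)(1-\beta)\\
&=\beta(k-1)(1-\beta)\left[\frac{1-\alpha}{\xi\zeta}+\frac{b-\alpha}{(1-\xi)(1-\zeta)}-\alpha\right],
\end{align*}
where $\xi=\beta/k$ and $\zeta=(k-1)/(k-\beta)$ both lie in $(0,1)$. H\"older's inequality with three factors gives
\[
\left[\frac{1-\alpha}{\xi\zeta}+\frac{b-\alpha}{(1-\xi)(1-\zeta)}\right]
\bigl[\xi+(1-\xi)\bigr]\bigl[\zeta+(1-\zeta)\bigr]
\ge\Bigl[(1-\alpha)^{1/3}+(b-\alpha)^{1/3}\Bigr]^3 .
\]
The right side equals $\alpha$ by~\eqref{eq:cuberoot}. Hence $\Phi(0)\ge0$.
\end{proof}

For a price $\gamma\ge0$, define
\[
s_\omega^\gamma=\max_{(\sigma,t)\in F_\omega}A(\sigma,\gamma t),\qquad
t_\omega^\gamma=\min\{t:(s_\omega^\gamma,t)\in F_\omega\}.
\]
Applied to the set $\{(\sigma,\gamma t):(\sigma,t)\in F_\omega\}$, Lemma~\ref{lem:score}(i) gives $s_\omega^\gamma-\gamma t_\omega^\gamma\ge\alpha\sigma-\gamma bt$ on $F_\omega$. Evaluating this at the origin and at a solution of~\eqref{eq:FB}, and summing over classes, yields
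\begin{equation}\label{eq:dual}
\sum_\omega f_\omega\bigl(s_\omega^\gamma-\gamma t_\omega^\gamma\bigr)\ \ge\ \bigl(\alpha V^{FB}(T)-\gamma bT\bigr)_+ .
\end{equation}

\subsection{Proofs of the main results}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:limit}}]
The upper bound follows from imitation. For the lower bound, we construct a test that exposes any announcement which the researcher cannot support by imitation, and then apply Lemma~\ref{lem:spend}.

\emph{Step 1: Obtain the upper bound.}
Take any sequence of feasible mechanisms with $\tau\to\infty$. By Lemma~\ref{lem:imitate}, their outcomes lie in the compact set $\prod_\omega F_\omega$, and every limit point is feasible in~\eqref{eq:limit}. Hence $\limsup V_n^*(T,\tau)\le V^\infty(T)$.

\emph{Step 2: Construct a statistic for each pair with $\omega\not\succeq\omega'$.}
Let $\Pi$ be the polytope of distributions on $\Theta\times\Theta$ with first marginal $g_\omega$. For a label $\theta'$, an assignment $z$ and an event $E$, consider the affine function
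\[
\pi\longmapsto\sum_\theta\pi(\theta,\theta')P(E\mid z,\theta)-g_{\omega'}(\theta')P(E\mid z,\theta').
\]
These functions have no common zero on $\Pi$. By compactness, the same is true of a finite subfamily, indexed by triples $(\theta_i',z_i,E_i)$. The subfamily maps $\Pi$ onto a compact convex set that excludes the origin. Hence some linear combination of its members, with coefficients $\lambda_i$, is at most $-2d<0$ on $\Pi$.

Let $Z_0$ be a nonempty finite subset of $Z$ that contains the assignments $z_i$ for all such pairs of classes. For a label $\theta'$, an assignment $z$ and an outcome $o$, define
\[
\psi(\theta',z,o)=|Z_0|\sum_i\lambda_i\,\mathbf 1\{\theta'=\theta_i',\ z=z_i,\ o\in E_i\}.
\]
Let $\Psi(\theta,\theta')$ be its mean when the quality is $\theta$ and $z$ is uniform on $Z_0$, and put $\bar\psi=\sum_{\theta'}g_{\omega'}(\theta')\Psi(\theta',\theta')$. The linear combination equals $\sum_{\theta,\theta'}\pi(\theta,\theta')\Psi(\theta,\theta')-\bar\psi$. Choosing $\pi$ to give each quality its best label shows that
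\begin{equation}\label{eq:separate}
\sum_\theta g_\omega(\theta)\max_{\theta'}\Psi(\theta,\theta')\le\bar\psi-2d .
\end{equation}

\emph{Step 3: Define the mechanism.}
Let $(s_\omega^*,t_\omega^*)_\omega$ solve~\eqref{eq:limit}, and let $\eta=\max\{n^{-1/4},\bar c^{1/2}\}$, which tends to zero. The researcher announces a class $\omega'$. For each of her first $m=\lceil\eta n\rceil$ projects she reports a label, after which the editor draws the assignment uniformly from $Z_0$. She \emph{passes} if she refuses nothing and if, for every $\omega\not\succeq\omega'$, the average of the corresponding statistic is at least $\bar\psi-d$. Her allowance is $B=s_{\omega'}^*$ if she passes and zero otherwise.

The spending stage offers a finite set of assignments, large enough to generate every $(s_\omega^*,t_\omega^*)$. The researcher makes finitely many choices from finite sets, so optimal strategies exist by backward induction.

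\emph{Step 4: Bound the errors of the test.}
A truthful researcher passes with probability $1-O(1/m)$, by Chebyshev's inequality. Now let class $\omega$ use any strategy, and fix $\omega'$ with $\omega\not\succeq\omega'$. To bound the probability that she announces $\omega'$ and passes, we may suppose that she always announces $\omega'$ and never refuses. Let $\psi_j$ be the statistic of the pair $(\omega,\omega')$ on project $j$. By~\eqref{eq:separate}, its average is at most $\bar\psi-2d$ plus two terms. One is the average of the bounded martingale differences $\psi_j-\Psi(\theta_j,\theta_j')$. The other is the centered average of the independent bounded variables $\max_{\theta'}\Psi(\theta_j,\theta')$. Each has second moment $O(1/m)$, so she passes with probability $O(1/m)$, uniformly over strategies.

\emph{Step 5: Conclude.}
If $s_{\omega'}^*>s_\omega^*$, then $\omega\not\succeq\omega'$. Lemma~\ref{lem:spend} therefore applies to $(s_\omega^*,t_\omega^*)$ with $\varepsilon_+,\varepsilon_-=O(1/m)$. Since $m\ge\eta^{-3}$, it gives $V\ge V^\infty(T)-O(\eta)$ and $L\le T+O(\eta)$. Because $T>0$, excluding a random share $O(\eta)$ of researchers at the outset restores $L\le T$.
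\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:size}}]
Part (i) evaluates~\eqref{eq:dual} at the shadow price of capacity. Part (ii) builds a smooth family of environments around the example of Section~\ref{sec:example}.

\emph{Step 1: Prove the guarantee.}
Let $b\in(\frac12,2]$. The function $V^\infty$ is concave and nondecreasing, so it has a supergradient $\gamma\ge0$ at $bT$. If $\omega\succeq\omega'$, then $F_{\omega'}\subseteq F_\omega$, and so $s_\omega^\gamma\ge s_{\omega'}^\gamma$. The totals $V$ and $L$ of the profile $(s_\omega^\gamma,t_\omega^\gamma)_\omega$ therefore satisfy
\[
V\le V^\infty(L)\le V^\infty(bT)+\gamma(L-bT).
\]
By~\eqref{eq:dual}, $V^\infty(bT)\ge V-\gamma L+\gamma bT\ge\alpha(b)V^{FB}(T)$. Continuity extends this to $b=\frac12$. Concavity and $V^\infty(0)\ge0$ extend it to $b<\frac12$, and monotonicity extends it to $b>2$.

\emph{Step 2: Construct the environments.}
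Fix $0<\rho<u<1$ and an integer $\nu\ge2$. Uninformed researchers have mass $1-u$, and all their projects have quality $\rho$. Informed researchers have mass $u$. Their projects have quality $u$ with probability $\rho$, and otherwise have quality
\[
\theta_L=\frac{\rho(1-u)}{1-\rho}<\rho .
\]
Both classes have mean quality $\rho$. Let $Z=[0,1]^2$ and
\[
p(x)=\frac{x}{(1+x^\nu)^{1/\nu}},\qquad y(z)=p(x)p(r),\qquad
v=\theta y(z),\qquad \ell=xr,\qquad c=e^{-\tau}x^2 .
\]
Review takes time $W=xr$. Its outcome is $Y=1$ with probability $\theta y(z)$ and $Y=0$ otherwise. This has the form~\eqref{eq:affine}, so the informed can imitate the uninformed. Note that $\bar c=e^{-\tau}$, that $y\le\min\{\ell,1\}$, and that $y_1:=y(1,1)=4^{-1/\nu}$ tends to one as $\nu\to\infty$.

\emph{Step 3: Compute the benchmark and attain it at a moderate cost.}
Let $T=1-u+u\rho$ and $H=1-u+u^2$. The projects of quality $\rho$ or $u$ are the best ones. They have mass $T$ and total quality $\rho H$. Assigning $(1,1)$ to them yields $y_1\rho H$. Since $v\le\theta\min\{\ell,1\}$, no allocation of load $T$ yields more than $\rho H$. Hence
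\begin{equation}\label{eq:FBexample}
y_1\rho H\le V^{FB}(T)\le\rho H .
\end{equation}
Choose $\tau_1$ with $\theta_Ly_1<e^{-\tau_1}<\rho y_1$. Offer $(1,1)$ for every project, with no penalty for refusal. Researchers accept exactly for the qualities $\rho$ and $u$. Thus $V_n^*(T,\tau_1)\ge y_1V^{FB}(T)$ for every $n$.

\emph{Step 4: Bound every mechanism.}
Consider any $n$ and any mechanism with load at most $bT$. Write the values of the two classes as $\rho\sigma_U$ and $\rho\sigma_I$, and their loads as $t_U$ and $t_I$. Lemma~\ref{lem:imitate} and $y\le\min\{\ell,1\}$ give $\sigma_U\le t_U$, $\sigma_I\le1$ and $\rho\sigma_I\le\rho u+\theta_Lt_I$. The last two inequalities imply
\[
t_I\ge(1-\rho)\frac{\sigma_I-u}{1-u}\ge\frac{\sigma_I-u}{1-u}-\rho .
\]
Substituting into $(1-u)t_U+ut_I\le bT$ and multiplying by $1-u$ gives
\[
(1-u)^2\sigma_U+u\sigma_I\le u^2+b(1-u)^2+(1+b)\rho .
\]
Since $V/\rho=(1-u)\sigma_U+u\sigma_I$, we also have the identity
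\[
HV/\rho=(1-u)^2\sigma_U+u\sigma_I+u^2(1-u)(\sigma_U-\sigma_I).
\]
Imitation gives $\sigma_U-\sigma_I\le e^{-\tau}/\rho$. Combining these relations with~\eqref{eq:FBexample},
\begin{equation}\label{eq:upper}
\frac{V_n^*(bT,\tau)}{V^{FB}(T)}\le\frac{u^2+b(1-u)^2+(1+b)\rho+e^{-\tau}/\rho}{y_1H^2}.
\end{equation}

\emph{Step 5: Choose the parameters.}
Let $R(u)=[u^2+b(1-u)^2]/H^2$. For $b\in(\frac12,2)$, take $u=(2b-1)/(1+b)$. Then
\[
u^2+b(1-u)^2=\frac{1-b+b^2}{1+b},\qquad H=\frac{3(1-b+b^2)}{(1+b)^2},
\]
so $R(u)=\alpha(b)$. For $b\le\frac12$, use $R(u)\to b$ as $u\to0$. For $b\ge2$, use $R(u)\to1$ as $u\to1$. In each case we can fix $u$ with $R(u)<\alpha(b)+\varepsilon$. Now choose $\nu$ large, then $\rho$ small, and then $\tau_2>\tau_1$ large. This makes $y_1\ge1-\varepsilon$, and it makes the right side of~\eqref{eq:upper} at most $\alpha(b)+\varepsilon$ for all $\tau\ge\tau_2$.

\emph{Step 6: Check Achim's assumptions on $\R_+^2$.}
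His Assumptions 1--3 require smoothness, the usual signs and boundary values, bounded $v$, and drafting costs that are unbounded in scope with marginal costs vanishing as $\tau\to\infty$. These are immediate. They also require load to diverge when $x+r\to\infty$ with $v$ bounded away from zero. This holds because $v\ge\delta$ implies $x,r\ge\delta$, and hence $\ell\ge\delta(x+r)/2$.

Assumption 4 concerns the payoff $v-c$. Its derivative in $x$ at $x=0$ is $\theta p(r)>0$, and its derivative in $\theta$ is $y>0$. Its marginal rate of substitution, $y_x/y_r-c_x/(\theta y_r)$, has a positive derivative in $\theta$, as required.

For Assumption 5, let $\chi(x)=xp'(x)/p(x)=1/(1+x^\nu)$, which is strictly decreasing. Then $q:=v_r/\ell_r=v\chi(r)/\ell$ and $v_x/\ell_x=v\chi(x)/\ell$, and clearly $q_\theta>0$. The remaining requirement is that $q(z)<q(z')$ whenever $z$ and $z'$ give the same positive value, $x<x'$, and $v_r/\ell_r\le v_x/\ell_x$ at $z'$. The last condition means $x'\le r'$. On the iso-value arc from $z$ to $z'$, scope is therefore at most depth, and $d\log\ell/d\log x=1-\chi(x)/\chi(r)\le0$. Hence $\ell(z')\le\ell(z)$. Since also $r'<r$, we obtain $q(z)<q(z')$.
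\end{proof}

\begin{proof}[\textbf{Proof of Proposition~\ref{prop:single}}]
Use the environments and the capacity $T$ from the preceding proof. With one project, the assignment is fixed before any evidence arrives, so its law depends only on the researcher's behavior. Let $y_H$ and $y_L$ be the expectations of $y(z)$ for an informed researcher whose project has quality $u$ and $\theta_L$, respectively. The latter can behave like the former, so $\theta_Ly_L\ge\theta_Ly_H-\bar c$.

The informed class thus obtains value $\rho[uy_H+(1-u)y_L]\le\rho(y_L+\bar c/\theta_L)$, and its load is at least $(1-\rho)y_L$. The uninformed class obtains at most $\rho$ times its load. By~\eqref{eq:FBexample},
\[
\frac{V_1^*(bT,\tau)}{V^{FB}(T)}\le\frac1{y_1H}\left(\frac{bT}{1-\rho}+\frac{e^{-\tau}}{\theta_L}\right).
\]
Here $y_1H\ge\frac38$ and $T\le1-u+\rho$. Take $u$ close to one, $\rho$ small, and then $\tau$ large.
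\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:mechanism}}]
We show that a researcher can come close to her maximal score in probation but cannot exceed it by much. Lemma~\ref{lem:spend} then transfers~\eqref{eq:dual} to the actual outcomes. Fix a class $\omega$ and a price $\gamma$, and write $(s^\circ,t^\circ)=(s_\omega^\gamma,t_\omega^\gamma)$. Note that $B\in[0,1]$ and $m\ge\eta^{-3}$. The constant $K$ chosen below exceeds $4$, so $\eta\le\frac14$.

\emph{Step 1: Bound the allowance from above.}
Take $\mu_1,\mu_2$ from Lemma~\ref{lem:score}(ii) for the set $\{(\sigma,\gamma t):(\sigma,t)\in F_\omega\}$, and define
\[
h(\theta)=\max_{z\in Z}\bigl[\mu_1v(z,\theta)-\mu_2\gamma\ell(z,\theta)\bigr]\in[0,M].
\]
Then $\E h(\theta_j)\le s^\circ$. Under any strategy, let $X_j=\mu_1Y_j-\mu_2\gamma W_j$, and let $\tilde X_j$ be its conditional mean given all qualities and the history through the choice of $z_j$. Since $\tilde X_j\le h(\theta_j)$,
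\[
\mu_1\hat\sigma-\mu_2\gamma\hat t\le s^\circ+\Delta,\qquad
\Delta=\frac1m\sum_{j\le m}(X_j-\tilde X_j)+\frac1m\sum_{j\le m}\bigl(h(\theta_j)-\E h(\theta_j)\bigr).
\]
The first sum consists of martingale differences with $|X_j|\le M(1+\gamma)$, and the second has independent terms. Hence $\E\Delta^2\le4M^2(1+\gamma)^2/m$. By Lemma~\ref{lem:score}(ii), $(B-s^\circ)_+\le(\Delta-\eta)_+\le\Delta^2/(4\eta)$. We may therefore take
\[
\varepsilon_+=M^2(1+\gamma)^2\eta^2 .
\]

\emph{Step 2: Bound the attainable allowance from below.}
Suppose that in probation she follows a plan that maximizes $A(\sigma,\gamma t)$. Then $\hat\sigma$ and $\hat t$ each have standard deviation at most $m^{-1/2}\le\eta$. Since $A$ is $M$-Lipschitz, we may take
\[
\varepsilon_-=\eta+M(1+\gamma)\eta .
\]

\emph{Step 3: Aggregate at a fixed price.}
Let $K_b=8+M+M^2$. Lemma~\ref{lem:spend} gives
\[
s_\omega-\gamma t_\omega\ge s_\omega^\gamma-\gamma t_\omega^\gamma-K_b(1+\gamma)^3\eta .
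\]
By~\eqref{eq:dual}, knowledge $V_\gamma$ and load $L_\gamma$ at price $\gamma$ satisfy
\begin{equation}\label{eq:lagrange}
V_\gamma-\gamma L_\gamma\ge\bigl(\alpha V^{FB}(T)-\gamma bT\bigr)_+-K_b(1+\gamma)^3\eta .
\end{equation}

\emph{Step 4: Clear the market.}
Let $\bar\gamma=1+2/(bT)$ and $K=1+K_b(1+\bar\gamma)^3$. Since $\eta\le1/K$ and $V_\gamma\le1$, inequality~\eqref{eq:lagrange} gives $\gamma L_\gamma\le2$ for all $\gamma\le\bar\gamma$. Some multiple of $\eta$ lies in $[2/(bT),\bar\gamma]$, and load at that price is at most $bT$. The clearing price therefore exists and is at most $\bar\gamma$.

If it is zero, \eqref{eq:lagrange} is the desired bound. Otherwise, average~\eqref{eq:lagrange} over the two prices in the lottery:
\[
V\ge\alpha V^{FB}(T)+\E\bigl[\gamma(L_\gamma-bT)\bigr]-(K-1)\eta .
\]
The prices differ by $\eta$, the mean of $L_\gamma-bT$ is zero, and $L_\gamma\le1$. Hence the expectation is at least $-\eta$.
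\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:equilibrium}}]
Concavity makes the supply residual monotone, so each claim follows from its sign at one capacity.

\emph{Step 1: Establish uniqueness and convergence.}
Let $V$ be bounded, nonnegative and concave on $[0,\infty)$, and positive on $(0,\infty)$. Then $V(T)/T$ is continuous, positive and nonincreasing. The residual $C'(T)-\phi V(T)/T$ is thus continuous and strictly increasing. It is negative near zero and positive for large $T$, so it has exactly one zero.

This applies to $V^{FB}$, to $V^\infty$ by Theorem~\ref{thm:size}(i), and to $V_n^*(\cdot,\tau)$ for large $n$ and $\tau$ by Theorem~\ref{thm:limit}. (A nonnegative, nondecreasing concave function that is positive at one point is positive on all of $(0,\infty)$.) The residuals converge pointwise, so their zeros converge. Equilibrium knowledge equals $TC'(T)/\phi$ and converges as well.

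\emph{Step 2: Prove part (i).}
At $T=\frac12\overline T^{FB}$, Theorem~\ref{thm:size}(i) gives $V^\infty(T)\ge\frac12\overline V^{FB}$. Hence $\phi V^\infty(T)/T\ge C'(\overline T^{FB})>C'(T)$. It follows that $\overline T^\infty>T$ and $\overline V^\infty\ge V^\infty(T)\ge\frac12\overline V^{FB}$.

\emph{Step 3: Prove part (ii).}
On $[\frac12,2]$,
\[
\frac{d}{db}\log\frac{\alpha(b)}b=-\frac{(2b-1)^2}{b(1+b^3)} .
\]
Thus $\alpha(b)/b$ equals one for $b\le\frac12$ and is strictly decreasing afterwards. It crosses $b^\kappa$ exactly once, at some $b_\kappa\in(\frac12,1)$. At $T=b_\kappa\overline T^{FB}$,
\[
\phi V^\infty(T)\ge\alpha(b_\kappa)\,\phi\overline V^{FB}=b_\kappa^{1+\kappa}\bigl(\overline T^{FB}\bigr)^{1+\kappa}=TC'(T).
\]
Hence $\overline T^\infty\ge T$. Equilibrium knowledge is capacity to the power $1+\kappa$, divided by $\phi$, which gives the second inequality.

\emph{Step 4: Show that the constants are sharp.}
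Fix $b>b_\kappa$ and $\varepsilon>0$ with $\alpha(b)+\varepsilon<b^{1+\kappa}$. Take the environment and capacity $T$ from Theorem~\ref{thm:size}(ii), and set $\phi=T^{1+\kappa}/V^{FB}(T)$, so that $\overline T^{FB}=T$. By Theorem~\ref{thm:limit},
\[
\phi V^\infty(bT)\le(\alpha(b)+\varepsilon)T^{1+\kappa}<(bT)^{1+\kappa}.
\]
Hence $\overline T^\infty<b\,\overline T^{FB}$ and $\overline V^\infty<b^{1+\kappa}\overline V^{FB}$. Letting $b\downarrow b_\kappa$ shows that (ii) is sharp. Finally, $\alpha(b)/b<1$ for every $b>\frac12$, so $b_\kappa\to\frac12$ as $\kappa\to0$. This shows that (i) is sharp.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition~\ref{prop:surplus}}]
Replace $Y_j$ by $Y_j-c(x_j;\tau)\in[-1,1]$ and set the remaining drafting cost to zero. Payoffs are unchanged, and the benchmark~\eqref{eq:FB} becomes $S^{FB}(T,\tau)$. The proof of Theorem~\ref{thm:mechanism}, including Lemmas~\ref{lem:spend} and~\ref{lem:score}, requires of realized values only that $|Y_j|\le1$, that their means be continuous in $z$, and that the null assignment yield zero. It therefore applies with $\bar c=0$ and $\eta=n^{-1/4}\le1/K$.
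\end{proof}

\end{document}
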